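# Undecidability of Optimal Congruent Partitions of Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A congruent partition of a polygon $P$ consists of $k$ disjoint, connected, mutually congruent pieces of $P$. It is optimal if it leaves as little of $P$ uncovered as possible. Finding optimal congruent partitions is Problem 73 of The Open Problems Project, posed by Nandakumar in 2009.

We show that no algorithm solves this problem. For every sufficiently large fixed $k$, it is undecidable whether a given congruent partition can be improved, even in simple orthogonal polygons with a bounded number of vertices. The result holds with or without rotations and reflections, and for polygonal as well as curved pieces. We reduce from Hilbert's tenth problem, representing each unknown by the number of steps of a staircase on the boundary of the piece.

**Keywords:** congruent partition, polygon decomposition, packing, undecidability, Hilbert's tenth problem

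## 1 Introduction

Cutting a figure into identical parts is one of the oldest kinds of geometric puzzle. Often it cannot be done exactly, and one then tries to waste as little material as possible. In contrast to ordinary packing problems, the shape of the parts is ours to choose.

A *tile* is a nonempty, bounded, connected, open subset of the plane. It is *polygonal* if it is the interior of a simple polygon. A *congruent $k$-partition* of a polygon $P$ is a family of $k$ pairwise disjoint congruent copies of one tile $T$, all contained in $P$. We call the copies *pieces*, and we call the area $|T|$ the *value* of the partition. A partition is *optimal* if it has maximum value, and *perfect* if $k|T|=|P|$.

Nandakumar asked for an optimal congruent $k$-partition of a given polygon into polygonal pieces [5, 12]. We study two decision versions of his question.

> **$k$-Congruent Partition**
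>
> **Input:** A simple polygon $P$ with rational vertices and a number $\alpha\in\mathbb Q$.
>
> **Question:** Does $P$ have a congruent $k$-partition with a polygonal tile of area greater than $\alpha$?

> **$k$-Partition Optimality**
>
> **Input:** A simple polygon $P$ and a congruent $k$-partition of $P$ into polygonal pieces, all with rational vertices.
>
> **Question:** Is this partition optimal among those with a polygonal tile?

### 1.1 Real and Integer Unknowns

Suppose that the number of vertices of the tile is prescribed. Then a partition is described by finitely many real numbers, and both questions become sentences in the first-order theory of the reals. Such sentences are decidable by Tarski's theorem [16].

Let $\Sigma_1$ denote the class of recursively enumerable problems, and $\Pi_1$ the class of their complements. Trying all numbers of vertices in turn shows that $k$-Congruent Partition lies in $\Sigma_1$ and that $k$-Partition Optimality lies in $\Pi_1$. Completeness for these classes refers to computable many-one reductions and implies undecidability.

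The difficulty is that the tile may be far more complicated than $P$. Two pieces can meet along a staircase that leaves no trace on the boundary of $P$, and the number of its steps is an unknown *integer*. We show that such integers can be forced to satisfy a polynomial equation.

### 1.2 Our Results

**Theorem 1.** *There is an integer $k_0$ such that, for every $k\ge k_0$, the problem $k$-Congruent Partition is $\Sigma_1$-complete and the problem $k$-Partition Optimality is $\Pi_1$-complete. This holds even for orthogonal polygons whose number of vertices is bounded in terms of $k$.*

We derive Theorem 1 from a stronger statement. Throughout, $S\subseteq\{4,5,\dots\}$ is a fixed $\Sigma_1$-complete set.

**Theorem 2.** *There is an integer $k_0$ with the following property. For every $k\ge k_0$ and $\eta>0$, there are an orthogonal polygonal tile $T_0$ and a computable sequence of simple orthogonal polygons $P_4,P_5,\dots$ with a bounded number of vertices, such that:*

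1. *One can compute $k$ disjoint translates of $T_0$ in $P_a$. They cover at least a $(1-\eta)$-fraction of $P_a$.*
2. *If $a\in S$, then $P_a$ contains $k$ disjoint translates of an orthogonal polygonal tile of area greater than $|T_0|$.*
3. *If $a\notin S$, then every congruent $k$-partition of $P_a$ has value at most $|T_0|$.*

Statement 2 uses only translations and orthogonal polygons, whereas statement 3 covers all isometries and all tiles. Hence every variant in between is undecidable as well. This includes the variant without reflections, about which Nandakumar asked separately [12, item 10].

**Corollary 3.** *Let $k\ge k_0$.*

1. *There is no algorithm that outputs an optimal congruent $k$-partition, with algebraic coordinates, whenever a polygonal one exists, and that never outputs a suboptimal one.*
2. *No computable function of $(P,\alpha)$ bounds the number of vertices that the tile needs in a yes-instance of $k$-Congruent Partition.*

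The proof has an algebraic and a geometric part. In Section 2 we encode a Diophantine equation by linear relations between functions and their shifts. We show that even an approximate solution of these relations yields an integer solution, as long as the errors are small compared with one distinguished variable. In Section 3 we realize the functions as parts of the boundary of the tile. Errors cost area, while the distinguished variable earns a small amount of area.

### 1.3 Congruent Partitions – State of the Art & Related Work

**Perfect partitions.** Eriksson [8] studied perfect partitions into two pieces, and El-Khechen, Fevens, Iacono, and Rote [7] gave a polynomial-time algorithm for this case. For more pieces, there are structural results on special shapes, such as squares cut into convex pieces [14, 17].

**Optimal partitions.** Nandakumar [13] investigated experimentally how much of a triangle is wasted by two congruent convex pieces. We are not aware of any earlier hardness result for optimal congruent partitions.

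**Packing, dissection, and tiling.** Packing *given* polygons by rigid motions is $\exists\mathbb R$-complete, and in particular decidable [1]. Dissecting one polygon into another with the fewest pieces is NP-hard [3]. Berger's undecidability theorem [2] concerns infinitely many copies of given tiles. In our setting, the region is bounded and the number of copies is fixed.

**Techniques.** Several of our ingredients have precedents.

- Abrahamsen, Miltzow, and Seiferth [1] store real variables in small displacements of pieces.
- Dobbins, Kleist, Miltzow, and Rzążewski [6] copy real numbers along wires by means of area constraints. Our wires copy functions.
- Sliding a staircase cut by one step is a classical dissection device [9].
- Büchi and Senger [4] obtain multiplication by measuring one periodic word in two ways, as we do with a staircase.
- Richardson [15] enforces integrality by an oscillating term with a dominating weight.

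## 2 Preliminaries

In this section, we prepare the base problem of our reduction. We also show that a large tile cannot be disjoint from a slightly moved copy of itself.

### 2.1 Toolbox: A Variant of Hilbert's Tenth Problem

By the theorem of Davis, Putnam, Robinson, and Matiyasevich [11], there is an integer polynomial $p$ such that $a\in S$ if and only if $p(a,Z_1,\dots,Z_s)$ has an integer zero. Replacing each $Z_j$ by the difference of two new unknowns, we obtain an integer polynomial $F(M_0,\dots,M_n)$ with the following properties for all $a\ge4$.

- **(D1)** If $a\in S$, then $F$ has an integer zero with $M_0=a$ and all $M_i\ge 4$.
- **(D2)** If $F$ has an integer zero with $M_0=a$, then $a\in S$.

Let $d$ be the total degree of $F$. We put
$$D=d+3,\qquad \mathcal M=\{0,\dots,D\}^{n+1},\qquad \omega=(D,\dots,D).$$
We work with the reciprocals $\varepsilon_i$ of the unknowns and write
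$$(\varepsilon_0\cdots\varepsilon_n)^d\,F(1/\varepsilon_0,\dots,1/\varepsilon_n)=\sum_{\mu\in\mathcal M}\beta_\mu\,\varepsilon^\mu ,\qquad \beta_\mu\in\mathbb Z. \tag{1}$$

### 2.2 A Network of Functions

Our network has *shift variables* $\varepsilon_0,\dots,\varepsilon_n$ and two *lift variables* $y_\mu,\bar y_\mu$ for every $\mu\in\mathcal M$. It also has finitely many *top cells* and *bottom cells*.

A *state for $a$* assigns to each variable a number in $[-\frac14,\frac14]$, with $\varepsilon_0=1/a$. It assigns to each cell $z$ a bounded measurable function $h_z\colon(0,1)\to\mathbb R$, the *signal* of $z$. All functions are extended by zero to $\mathbb R$.

We use four types of gadgets. Each has a *residual*, a function that is meant to vanish. Below, $t$ denotes a top cell and $b$ a bottom cell.

- A *port* of a lift variable $y$ is a pair $(t,b)$. Its residual is $y+h_b-h_t$.
- A *wire* is a pair $(t,b)$. Its residual is $h_b-h_t$.
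- A *cap* sits on a single cell. Its residual is $-h_t$ or $h_b$, respectively.
- The *track* of $\varepsilon_i$ is a sequence of pairs $(t_1,b_1),\dots,(t_\ell,b_\ell)$. Concatenating its top signals gives a function $U$ on $(0,\ell)$, and concatenating its bottom signals gives a function $V$. Its residual is $x\mapsto V(x-\varepsilon_i)-U(x)$.

Every cell will belong to exactly one port or track, and to exactly one wire or cap. Let $m_y$ be the number of ports of $y$. Adding the integrals of all residuals $\rho$ then gives
$$\sum_t\int h_t-\sum_b\int h_b=\frac12\sum_y m_y\,y-\frac12\sum_\rho\int\rho . \tag{2}$$

**Chains.** Let $u_1,\dots,u_m$ be lift variables, with $m\ge 1$. The *chain* $(t;u_1,\dots,u_m;b)$ has one new port for each $u_j$. We wire $t$ to the bottom cell of the first port, the top cell of each port to the bottom cell of the next, and the top cell of the last port to $b$. If we write $0$ in place of $t$ or $b$, then the corresponding wire is replaced by a cap, and the missing signal is read as zero.

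Add the residuals of the wires and caps of a chain, and subtract those of its ports. The sum telescopes to
$$h_b-h_t-(u_1+\dots+u_m). \tag{3}$$
Conversely, if (3) vanishes, then all residuals of the chain vanish when its ports carry the partial sums $h_t+u_1+\dots+u_j$.

**The network.** It consists of three parts.

- **(N1)** For every $\mu\in\mathcal M$, there is a chain $(0;y_\mu,\bar y_\mu;0)$.
- **(N2)** There is one chain from $0$ to $0$ that has, for every $\mu$, exactly $\beta_\mu$ ports of $y_\mu$ if $\beta_\mu>0$, and $|\beta_\mu|$ ports of $\bar y_\mu$ if $\beta_\mu<0$.
- **(N3)** For every $\mu\ne\mathbf 0$, choose $i$ with $\mu_i>0$ and let $\nu=\mu-\mathbf e_i$. We append five pairs $(t_1,b_1),\dots,(t_5,b_5)$ to the track of $\varepsilon_i$ and call them the *hill* of $\mu$. We cap $t_1,b_1,t_5,b_5$ and add the chains
$$(t_2;y_\mu;b_2),\qquad (t_3;\bar y_\nu;0),\qquad (0;y_\nu;b_3),\qquad (t_4;\bar y_\mu;b_4).$$

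The track of $\varepsilon_i$ contains the hill of $\mathbf e_i$, and every lift variable has a port. The purpose of a hill is to enforce $y_\mu=\varepsilon_i y_\nu$ and $1/\varepsilon_i\in\mathbb Z$.

We call a state *exact* if all residuals vanish almost everywhere and all signals are step functions with values in $(-1,1)$.

**Lemma 4.** *If $a\in S$, then there is an exact state for $a$ with $y_\omega>0$.*

*Proof.* Take a zero $M$ as in (D1). Set $\varepsilon_i=1/M_i$ and $y_\mu=-\bar y_\mu=y_{\mathbf 0}\varepsilon^\mu$, where $y_{\mathbf 0}>0$ is small. Then (3) vanishes for the chains in (N1) and, by (1), for the chain in (N2).

Consider the hill of $\mu$, and shift coordinates so that it occupies $(-1,4)$. We define its signals as follows.

| interval | $V(x)$ | $U(x)$ |
|---|---|---|
| $(-1,0)$ | $0$ | $0$ |
| $(0,1)$ | $y_\mu\lceil M_ix\rceil$ | $V(x)-y_\mu$ |
| $(1,2)$ | $y_\nu$ | $y_\nu$ |
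| $(2,3)$ | $y_\nu-y_\mu\lceil M_i(x-2)\rceil$ | $V(x)+y_\mu$ |
| $(3,4)$ | $0$ | $0$ |

Since $M_iy_\mu=y_\nu$, the function $V$ climbs to height $y_\nu$ in $M_i$ steps of width $\varepsilon_i$ and descends in the same way. Hence $U(x)=V(x-\varepsilon_i)$ almost everywhere. The capped cells carry zero, and (3) vanishes for the four chains of the hill. For sufficiently small $y_{\mathbf 0}$, all variables and signals lie in the required ranges. ∎

The converse has to tolerate errors. We measure them by
$$\|f\|=\sup\Big\{\Big|\int\psi f\Big| \;:\; \psi\colon\mathbb R\to[-1,1]\text{ is 1-Lipschitz}\Big\}.$$
This norm is invariant under translation. If $\psi\colon\mathbb R\to\mathbb C$ is bounded by $2$ and $L$-Lipschitz with $L\ge1$, then $\int\psi f=O(L\|f\|)$.

**Lemma 5.** *There is a rational $\theta\in(0,\frac12]$, independent of $a$, with the following property. If a state for $a$ satisfies $y_\omega\neq0$ and $\|\rho\|\le\theta|y_\omega|$ for every residual $\rho$, then $a\in S$.*

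*Proof.* In this proof, implied constants depend only on the network. Let $\kappa=\theta|y_\omega|$, and write $f\approx g$ if $\|f-g\|=O(\kappa)$. For every chain, the function (3) has norm $O(\kappa)$. Thus (N1) and (N2) give
$$\bar y_\mu=-y_\mu+O(\kappa),\qquad \sum_\mu\beta_\mu y_\mu=O(\kappa). \tag{4}$$

*One hill.* Consider the hill of $\mu$, placed on $(-1,4)$, and write $\varepsilon=\varepsilon_i$. By its caps and chains, the restrictions of $U$ and $V$ satisfy
$$U\approx V\approx0\text{ on }(-1,0),\qquad V-U\approx y_\mu\text{ on }(0,1),\qquad U\approx V\approx y_\nu\text{ on }(1,2).$$

Let $\chi$ equal $1$ on $[-\frac14,\frac54]$, vanish outside $[-\frac34,\frac74]$, and interpolate linearly in between. Let $\phi\colon\mathbb R\to\mathbb C$ be $L$-Lipschitz, $L\ge 1$, with $|\phi|\le1$ and $\phi(x+\varepsilon)=\phi(x)$. Testing the residual of the track against $\psi=\chi\phi$ yields
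$$\int\psi\cdot(V-U)=\int\big(\psi(x)-\psi(x+\varepsilon)\big)V(x)\,dx+O(L\kappa).$$

The left side equals $y_\mu\int_0^1\phi+O(L\kappa)$. On the right side, the factor $\psi(x)-\psi(x+\varepsilon)$ vanishes on $[0,1]$ and outside $[-1,2]$, because $|\varepsilon|\le\frac14$. The interval $(-1,0)$ contributes $O(L\kappa)$. On $(1,2)$ we may replace $V$ by $y_\nu$ with the same error. Therefore
$$y_\mu\int_0^1\phi=y_\nu\int_1^{1+\varepsilon}\phi+O(L\kappa).$$

For $\phi=1$, this reads
$$y_\mu=\varepsilon\, y_\nu+O(\kappa). \tag{5}$$
If $\varepsilon\ne0$, we may also take $\phi(x)=\exp(2\pi\mathrm i x/\varepsilon)$, with $L=O(1/|\varepsilon|)$. The integral on the right is then zero, and the one on the left has modulus $|\varepsilon\sin(\pi/\varepsilon)|/\pi$. Hence
$$|y_\mu|\cdot\operatorname{dist}(1/\varepsilon,\mathbb Z)=O(\kappa/\varepsilon^2). \tag{6}$$

*Rounding.* Put $E=|\varepsilon_0\cdots\varepsilon_n|$, so that $E\le|\varepsilon_i|$ for all $i$. By induction, (5) gives
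$$y_\mu=y_{\mathbf 0}\varepsilon^\mu+O(\kappa)\qquad\text{for all }\mu\in\mathcal M.$$
For $\mu=\omega$ and small $\theta$, this implies $|y_\omega|\le2|y_{\mathbf 0}|E^D$. In particular, $y_{\mathbf 0}\ne0$, $E>0$, and
$$\kappa\le2\theta\,|y_{\mathbf 0}|E^D.$$

For small $\theta$, it follows that $|y_{\mathbf e_i}|\ge|y_{\mathbf 0}|E/2$. Let $M_i$ be an integer nearest to $1/\varepsilon_i$, so that $M_0=a$. Applying (6) to the hill of $\mathbf e_i$, we get
$$|M_i-1/\varepsilon_i|=O(\theta E^{D-3})=O(\theta E^d).$$

By (4), we have $\sum_\mu\beta_\mu\varepsilon^\mu=O(\theta E^D)$. So (1) gives $F(1/\varepsilon_0,\dots,1/\varepsilon_n)=O(\theta)$. On the segment from this point to $M$, all coordinates have modulus at most $2/E$, and so the gradient of $F$ is $O(E^{-d})$. Consequently $F(M)=O(\theta)$. For small $\theta$, the integer $F(M)$ is zero, and (D2) shows that $a\in S$. ∎

### 2.3 Tiles That Avoid a Nearby Copy

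We use Hopf's chord theorem [10]: *if a compact connected set $K\subset\mathbb R^2$ is disjoint from $K+v$, then it is disjoint from $K+jv$ for every integer $j\ge1$.* The same holds for connected open sets, because any two of their points are joined by an arc inside the set.

**Lemma 6.** *Let $T$ be a tile, and let $g$ be an orientation-preserving isometry that moves no point of $T$ by more than $\delta$. If $g(T)\cap T=\emptyset$, then $|T|\le2\delta\operatorname{diam}T$.*

*Proof.* Suppose that $g$ is the translation by $v$. By Hopf's theorem, no two distinct points of $T$ differ by an integer multiple of $v$. So every line parallel to $v$ meets $T$ in length at most $|v|\le\delta$, and the claim follows.

Now suppose that $g$ is a rotation by an angle $\pm\varphi$, with $0<\varphi\le\pi$. Its center does not lie in $T$. Take polar coordinates $(\vartheta,r)\in\mathbb R\times(0,\infty)$ about the center, and let $\widetilde T$ be a component of the preimage of $T$. This component maps onto $T$ and is disjoint from $\widetilde T+(\varphi,0)$.

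As before, each line $r=\text{const}$ meets $\widetilde T$ in length at most $\varphi$. So if the circle of radius $r$ meets $T$, it does so in length at most $\varphi r\le\pi\delta/2$. These radii form an interval of length at most $\operatorname{diam}T$. ∎

## 3 Hardness of $k$-Congruent Partition

In this section, we prove Theorem 2. We fix $\gamma=\theta/2$, with $\theta$ from Lemma 5. The construction involves a large integer $\Lambda$, which is chosen last. Implied constants depend neither on $a$ nor on $\Lambda$.

The polygon $P_a$ consists of rooms joined by thin corridors. Most rooms hold two pieces, and in each such room some teeth on top of one piece face some teeth at the bottom of the other. Since the pieces are congruent, all rooms constrain the same teeth.

### 3.1 The Construction

**Blocks.** Each port and each track gets a *top block* and a *bottom block*. These are intervals with one unit subinterval per cell, in the order of the cells. Each lift variable $y$ gets one more top block, its *counterweight*, of length
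$$w_y=\begin{cases}m_y/2-\gamma&\text{if $y$ is the variable }y_\omega,\\ m_y/2&\text{otherwise.}\end{cases}$$

A *coupling* is a variable or a wire. The *matched pairs* of a variable are the pairs of blocks of its ports or of its track. The only matched pair of a wire consists of the two blocks that contain its cells. At least one of these two blocks is a single cell.

**Lemma 7.** *We can place all blocks in an interval $[1,N-1]$, with $N$ an integer, and choose an integer $s_c$ for each coupling $c$, so that the following holds. Any two top blocks, and any two bottom blocks, have distance at least $1$. Moreover, after shifting all bottom blocks by $s_c$:*

1. *if $c$ is a variable, then the two blocks of each matched pair of $c$ coincide;*
2. *if $c$ is a wire, then its two cells coincide;*
3. *a top block and a bottom block that are not a matched pair of $c$ have distance at least $1$.*

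*Proof.* We number the ports and tracks, and let $v(j)$ be the variable of the $j$-th one. We introduce independent parameters: $q_j$ for each $j$, $s_v$ for each variable $v$, and a starting point for each counterweight. The bottom block of $j$ starts at $q_j$, and its top block starts at $q_j+s_{v(j)}$. This gives property 1.

A wire $c$ joins a top cell of some $j$ to a bottom cell of some $j'\ne j$. Property 2 prescribes $s_c=q_j+s_{v(j)}-q_{j'}+\text{const}$.

After the shift by $s_c$, the offset between the top block of $j_1$ and the bottom block of $j_2$ is
$$q_{j_1}+s_{v(j_1)}-q_{j_2}-s_c.$$
The linear part of this expression vanishes identically only for matched pairs of $c$. Offsets that involve a counterweight, two top blocks, or two bottom blocks also have nonzero linear parts. Choose positive integer parameters at which none of these finitely many nonzero linear forms vanishes, and multiply them by a large integer. ∎

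Every coupling has a matched pair, so $|s_c|<N$.

**Body and windows.** The *body* is the L-shaped polygon
$$B=\big([0,4\Lambda]\times[0,3\Lambda]\big)\setminus\big((3\Lambda,4\Lambda]\times[0,\Lambda)\big).$$
It has no symmetry. We attach rectangles, called *windows*, near two opposite corners of $B$.

- A top cell or counterweight that occupies the interval $J$ gets the window $(J+4\Lambda-N)\times[3\Lambda,3\Lambda+3]$.
- A bottom cell that occupies $J$ gets the window $J\times[-3,0]$.
- The windows of capped cells are shortened from height $3$ to height $2$.

Let $B^+$ be the union of $B$ and all windows. Let $T_0$ be the interior of the polygon obtained by shortening *all* windows to height $2$. We write $W_y$ for the window of the counterweight of $y$.

**Rooms.** For a coupling $c$, we put $\sigma_c=(4\Lambda-N+s_c,\;3\Lambda+4)$ and
$$I_c=\begin{cases}\{(0,0)\}&\text{if $c$ is a wire,}\\ \{0\}\times[-\frac14,\frac14]&\text{if $c$ is a lift variable,}\\ [-\frac14,\frac14]\times\{0\}&\text{if $c$ is $\varepsilon_i$ with }i\ge1,\\ \{(1/a,0)\}&\text{if $c$ is }\varepsilon_0.\end{cases}$$
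This is the only place where $a$ enters the construction.

The *double room* $R_c$ is built in three steps.

1. Take the union of $B^+$ and the Minkowski sum $\sigma_c+B^++I_c$.
2. Replace every vertical section of this set by its convex hull.
3. If $c$ is a lift variable $y$, lower the ceiling over $\sigma_c+W_y$ to height $2$ above the base of $\sigma_c+W_y$.

The result is an $x$-monotone orthogonal polygon. It has space for a lower and an upper body, which are close to each other only near one corner. A *single room* is a copy of $B^+$.

Let $k_0$ be twice the number of couplings, plus one. For $k\ge k_0$, we take all double rooms and $k-k_0+1$ single rooms. Together they have space for $k$ bodies.

**Corridors.** We number the rooms $1,2,\dots$, starting with a single room. We translate room $j$ so that its point $(\frac52\Lambda,0)$ lies at $(100\cdot2^j\Lambda,\;100j\Lambda)$. From this point, a vertical corridor of width $1$ leads down to the $x$-axis. A horizontal corridor of width $1$ joins the feet of the vertical ones.

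The union of rooms and corridors is the simple orthogonal polygon $P_a$. Its number of vertices is bounded independently of $a$. We continue to describe each room in its own coordinates.

**Reading signals from a tile.** Let $T$ be a tile, given in the coordinates of room 1. For a cell $z$ and $x\in(0,1)$, let $l_z(x)$ be the length of the vertical section of $T$ inside the window of $z$, at distance $x$ from the left side of the window. The signals of $T$ are
$$h_t=l_t-2\quad\text{for top cells},\qquad h_b=2-l_b\quad\text{for bottom cells}.$$
For any values of the variables, (2) and the definition of $w_y$ give
$$|T|-|T_0|=\gamma y_\omega-\frac12\sum_\rho\int\rho+\sum_y\Big(|T\cap W_y|-w_y(2-y)\Big)-|B\setminus T|+|T\setminus B^+|. \tag{7}$$

### 3.2 From Exact States to Partitions

**Lemma 8.** *Every exact state for $a$ yields $k$ disjoint translates in $P_a$ of an orthogonal polygonal tile of area $|T_0|+\gamma y_\omega$.*

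*Proof.* Starting from $B$, we fill the window of each top cell up to height $2+h_t$, that of each bottom cell down to depth $2-h_b$, and each $W_y$ up to height $2-y$. Let $T$ be the interior of the resulting $x$-monotone orthogonal polygon. Capped cells have signal zero, so $T\subseteq B^+$. By (7), the area of $T$ is as claimed.

We put $T$ into each single room. Into $R_c$ we put $T$ and $T+\sigma_c+\tau_c$, where $\tau_c\in I_c$ is $(0,0)$ for a wire, $(0,y)$ for a lift variable $y$, and $(\varepsilon_i,0)$ for a shift variable $\varepsilon_i$. Both pieces lie in $R_c$. In particular, if $c$ is a lift variable, then its counterweight in the upper piece reaches exactly the lowered ceiling.

The vertical gap between the two bodies exceeds $3$. Hence an overlap could only occur between a top window of the lower piece and a bottom window of the upper piece. By Lemma 7, such windows share a vertical line only if their cells lie in a common port, track, or wire belonging to $c$. On such a line, the two pieces occupy intervals at opposite ends of the gap. The residual is zero, so the lengths of these intervals add up to the height of the gap. Thus the pieces are disjoint. ∎

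### 3.3 Locating the Pieces

We now consider arbitrary tiles and arbitrary isometries. We first determine the rough positions of the pieces.

**Lemma 9.** *If $\Lambda$ is large enough, then for all $a$, every congruent $k$-partition of $P_a$ of value at least $|B|$ has the following form.*

1. *One piece $T$ lies within distance $\Lambda/100$ of the body $B$ of room 1.*
2. *For each coupling $c$, two of the pieces are $f_c(T)$ and $\sigma_c+g_c(T)$ in the coordinates of $R_c$. Here $f_c$ and $g_c$ are orientation-preserving isometries that move no point of $B$ by more than $\Lambda/100$.*

*Proof.* Suppose that there are counterexamples with $\Lambda\to\infty$, and scale them by $1/\Lambda$. The body becomes a fixed polygon $B_1$ of area $11$.

The polygons $P_a$ converge in the Hausdorff metric to a set $P_\infty$. This set is a comb of line segments with a limit room on top of each vertical segment. A limit room is a translate of $B_1$ or of $B_1\cup(B_1+(4,3))$, and has diameter at most $10$. The interior of $P_\infty$ has $k$ components, each a translate of the interior of $B_1$.

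After passing to a subsequence, the closures of the pieces converge to compact connected sets $X_1,\dots,X_k\subseteq P_\infty$. We may also assume that the isometries between the pieces converge.

*No $X_i$ meets two limit rooms.* Otherwise, $X_i$ contains the U-shaped path of the comb between these rooms. Let $g$ be the limit of the isometries from piece $i$ to another piece. Then $g$ maps the path into $P_\infty$.

The three segments of the path have length at least $100$. In $P_\infty$, two perpendicular segments of such lengths can share an endpoint only at a foot of the comb. The distances between feet are pairwise distinct, so $g$ permutes the two corners of the path. It cannot exchange them, because the two vertical segments differ in length by at least $100$. So $g$ fixes the path and is the identity. By Lemma 6, the area of piece $i$ tends to zero. This is a contradiction, since that area is at least $11$.

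*Counting.* It follows that each piece has all but $o(1)$ of its area in one room. The rooms have area $11+o(1)$ or $22+o(1)$. So a single room holds at most one piece, and a double room at most two. As there are $k$ pieces, all these bounds are attained.

Let piece 1 be the one in room 1. It covers all but $o(1)$ of the area of $B_1$, and therefore $X_1\supseteq B_1$. The limit isometry from piece 1 to piece $j$ maps the interior of $B_1$ into a component of the interior of $P_\infty$, and hence onto it. As $B_1$ has no symmetry, this isometry is a translation. Piece $j$ covers all but $o(1)$ of that component, so different pieces belong to different components.

Finally, we claim that $X_1=B_1$. Otherwise, by connectedness, $X_1$ contains points of the comb just below $(\frac52,0)$. The translation onto the upper body of a double room takes these points out of $P_\infty$, which is impossible.

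Thus both assertions hold for late members of the sequence, a contradiction. ∎

Next we show that every unintended motion costs area of the body, at a rate proportional to $\Lambda$. For the rest of the section, we fix a partition as in Lemma 9 and put $\lambda=|B\setminus T|$.

**Lemma 10.** *If $\Lambda$ is large enough, then there are vectors $\tau_c\in I_c$ and a number $\Delta=O(\lambda/\Lambda)$ such that*
$$|f_c(p)-p|\le\Delta\qquad\text{and}\qquad|g_c(p)-p-\tau_c|\le\Delta$$
*for all couplings $c$ and all $p\in T$. Moreover, $|T\setminus B^+|\le\Delta$.*

*Proof.* We treat $g=g_c$ and $I=I_c$, with the origin moved to $\sigma_c$. The argument for $f_c$ is the same with $I=\{(0,0)\}$. Consider the four boundary segments of $B$ given by
$$\{0,4\Lambda\}\times[\tfrac54\Lambda,\tfrac{11}4\Lambda]\qquad\text{and}\qquad[\tfrac34\Lambda,\tfrac94\Lambda]\times\{0,3\Lambda\}.$$
Within distance $\Lambda/8$ of each segment, $P_a$ coincides with $B+I$ and is bounded by a single straight wall.

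For a point $p$ on one of the segments, let its *protrusion* be the signed distance by which $g(p)$ lies beyond that wall. Let $m$ be the largest protrusion on the middle parts, of length $\Lambda$, of the four segments. If all these protrusions are negative, let $m=0$. By Lemma 9, we have $m\le\Lambda/100+1$.

Suppose that $m>0$. The protrusion is affine along each segment, so it is at least $m$ on some subsegment of length $\Lambda/4$. The open rectangle of depth $m$ in $B$ along this subsegment is mapped beyond the wall. Its image stays within distance $\Lambda/8$ of the segment, and so it lies outside $P_a$. Hence the rectangle is disjoint from $T$, and
$$m\le4\lambda/\Lambda.$$

Write $g$ as a rotation by $\varphi$ about the origin, followed by the translation by $(v_1,v_2)$. By Lemma 9, the angle is so small that $1-\cos\varphi\le|\sin\varphi|/8$.

At least one coordinate is constant on $I$. Suppose that it is the first coordinate, with value $\xi$. For $u\in\{\frac32\Lambda,\frac52\Lambda\}$, the protrusions at $(0,u)$ and $(4\Lambda,u)$ give
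$$\xi-m\;\le\; v_1-u\sin\varphi\;\le\;\xi+m+4\Lambda(1-\cos\varphi).$$
Comparing the two values of $u$, we obtain
$$\Lambda|\sin\varphi|\le2m+4\Lambda(1-\cos\varphi),$$
and so $\Lambda|\sin\varphi|\le4m$. If the second coordinate is constant on $I$, then the two horizontal segments give the same bound.

Consequently, $g(p)-p=(v_1,v_2)+O(m)$ on $B\cup T$. The four bounds on the protrusions now show that $(v_1,v_2)$ lies within distance $O(m)$ of $I$. This proves the first assertion.

The set $T\setminus B^+$ lies in the uppermost $\Lambda/100$ of the corridor below room 1. Let $c$ be a wire. A point of $T$ at depth greater than $\Delta$ in this corridor would be mapped below the upper body of $R_c$, within distance $\Lambda/8$ of $\sigma_c+(\frac52\Lambda,0)$. This region lies outside $P_a$. As the corridor has width $1$, we get $|T\setminus B^+|\le\Delta$. ∎

### 3.4 From Partitions to Approximate States

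We give each lift variable $c$ the value of the second coordinate of $\tau_c$, and each shift variable $c$ the value of the first coordinate of $\tau_c$. Together with the signals of $T$, this is a state for $a$.

**Lemma 11.** *Every residual $\rho$ and every lift variable $y$ satisfy*
$$\|\rho\|\le\int\rho+O(\Delta)\qquad\text{and}\qquad|T\cap W_y|\le w_y(2-y)+O(\Delta).$$

*Proof.* All terms other than $\Delta$ are $O(1)$, so we may assume that $\Delta\le1$.

Consider a point of $W_y$ that lies more than $2-y+\Delta$ above the base and at distance greater than $\Delta$ from both sides. In the room of $y$, the motion of the upper piece takes this point above the lowered ceiling. So it does not lie in $T$, which proves the second inequality.

The residual of a cap is nonnegative, because the window has height $2$. In this case $\|\rho\|=\int\rho$.

Now let $\rho$ belong to a port, wire, or track, and let $c$ be the corresponding coupling. Let $A$ be the part of $T$ in the top windows of this gadget. Let $A'$ be the part of $T$ in its bottom windows, translated by $\sigma_c+\tau_c$. With the origin at the lower left corner of the first top window of the gadget, define
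$$Q=\begin{cases}[0,1]\times[0,4+y]&\text{for a port of }y,\\ [0,1]\times[0,4]&\text{for a wire,}\\ \big([0,\ell]\times[0,2]\big)\cup\big([\varepsilon_i,\ell+\varepsilon_i]\times[2,4]\big)&\text{for the track of }\varepsilon_i.\end{cases}$$
Both $A$ and $A'$ lie in $Q$. For a track, this holds because its first and last cells are capped. In all three cases, $\rho(x)$ equals the length of the vertical section of $Q$ at $x$, minus the lengths of the sections of $A$ and $A'$.

The two pieces in $R_c$ contain disjoint congruent copies of $A$ and $A'$. By Lemma 10, these copies arise by moving each point by at most $\Delta$. So they lie in the $\Delta$-neighborhood of $Q$, which has area $|Q|+O(\Delta)$. Let $Z$ be the part of this neighborhood that they leave uncovered.

For every 1-Lipschitz function $\psi\colon\mathbb R\to[-1,1]$, regarded as a function of the first coordinate, we get
$$\int\psi\rho=\iint_Q\psi-\iint_A\psi-\iint_{A'}\psi=\iint_Z\psi+O(\Delta).$$
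Hence $\|\rho\|\le|Z|+O(\Delta)$. The choice $\psi=1$ gives $|Z|=\int\rho+O(\Delta)$. ∎

### 3.5 The Proofs of the Main Results

*Proof of Theorem 2.* We fix one sufficiently large $\Lambda$, which depends on $k$ and $\eta$ but not on $a$. Then $P_a$ is determined by $1/a$ and finitely many fixed rational numbers, so the sequence is computable.

Set $\varepsilon_0=1/a$, and set all other variables and all signals to zero. This state is exact, and Lemma 8 turns it into $k$ explicit translates of $T_0$. They leave area $O(\Lambda)$ uncovered, while $|P_a|\ge11k\Lambda^2$. This proves statement 1. Statement 2 follows from Lemmas 4 and 8.

For statement 3, consider a congruent $k$-partition of value greater than $|T_0|$. Since $|T_0|\ge|B|$, Lemmas 9, 10, and 11 apply. Inserting their bounds into (7) gives
$$0<|T|-|T_0|\le\gamma y_\omega-\frac12\sum_\rho\|\rho\|-\lambda+O(\lambda/\Lambda).$$
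For large $\Lambda$, the sum of the last two terms is at most zero. Therefore $y_\omega>0$, and every residual satisfies $\|\rho\|\le2\gamma y_\omega=\theta y_\omega$. By Lemma 5, we have $a\in S$. ∎

*Proof of Theorem 1.* Membership was shown in Section 1.1. By Theorem 2, the map $a\mapsto(P_a,|T_0|)$ reduces $S$ to $k$-Congruent Partition. Mapping $a$ to $P_a$ together with the translates of $T_0$ reduces the complement of $S$ to $k$-Partition Optimality. ∎

*Proof of Corollary 3.* On input $P_a$, an algorithm as in the first statement outputs a partition of value $|T_0|$ if and only if $a\notin S$. The complement of $S$ would then be recursively enumerable, which it is not. A bound as in the second statement would make $k$-Congruent Partition decidable by Tarski's theorem. ∎

## 4 Discussion and Open Problems

The partitions in Theorem 2 can be made arbitrarily close to perfect, but they never cover the corridors. Our result therefore does not settle the separate question of recognizing perfect partitions [12, item 7].

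**Open Problem 1.** Given a simple polygon and $k\ge3$, is it decidable whether a perfect congruent $k$-partition into polygonal pieces exists?

The constant $k_0$ grows with the size of a polynomial that defines a $\Sigma_1$-complete set, and we have made no attempt to keep it small.

**Open Problem 2.** What is the least $k$ for which $k$-Congruent Partition is undecidable? In particular, is the case $k=2$ decidable?

Finally, the corridors are what confines each piece to one room. Convex polygons offer no obvious substitute.

**Open Problem 3.** Is $k$-Congruent Partition decidable when $P$ is convex?

## References

[1] M. Abrahamsen, T. Miltzow, and N. Seiferth. Framework for $\exists\mathbb R$-completeness of two-dimensional packing problems. In *Proc. 61st IEEE Symposium on Foundations of Computer Science*, 2020.

[2] R. Berger. The undecidability of the domino problem. *Memoirs of the American Mathematical Society* 66, 1966.

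[3] J. Bosboom, E. D. Demaine, M. L. Demaine, J. Lynch, P. Manurangsi, M. Rudoy, and A. Yodpinyanee. Dissection with the fewest pieces is hard, even to approximate. arXiv:1512.06706, 2015.

[4] J. R. Büchi and S. Senger. Definability in the existential theory of concatenation and undecidable extensions of this theory. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 34:337–342, 1988.

[5] E. D. Demaine, J. S. B. Mitchell, and J. O'Rourke, editors. *The Open Problems Project*. Problem 73: Congruent partitions of polygons. Posed by R. Nandakumar, 2009.

[6] M. G. Dobbins, L. Kleist, T. Miltzow, and P. Rzążewski. Completeness for the complexity class $\forall\exists\mathbb R$ and area-universality. arXiv:1712.05142, 2017.

[7] D. El-Khechen, T. Fevens, J. Iacono, and G. Rote. Partitioning a polygon into two mirror congruent pieces. In *Proc. 20th Canadian Conference on Computational Geometry*, pages 131–134, 2008.

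[8] K. Eriksson. Splitting a polygon into two congruent pieces. *American Mathematical Monthly* 103:393–400, 1996.

[9] G. N. Frederickson. *Dissections: Plane & Fancy*. Cambridge University Press, 1997.

[10] H. Hopf. Über die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege. *Commentarii Mathematici Helvetici* 9:303–319, 1936.

[11] Yu. V. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.

[12] R. Nandakumar. 'Congruent partitions' of polygons – a short introduction. arXiv:1002.0122, 2010.

[13] R. Nandakumar. Cutting mutually congruent pieces from convex regions. arXiv:1012.3106, 2010.

[14] H. Rao, L. Ren, and Y. Wang. Dissecting a square into congruent polygons. arXiv:2001.03289, 2020.

[15] D. Richardson. Some undecidable problems involving elementary functions of a real variable. *Journal of Symbolic Logic* 33:514–520, 1968.

[16] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, 1951.

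[17] L. Yuan, C. T. Zamfirescu, and T. I. Zamfirescu. Dissecting the square into five congruent parts. *Discrete Mathematics* 339:288–298, 2016.
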